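\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{times,mathptmx}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\Zh}{\Z[\tfrac12]}
\newcommand{\M}{\mathbf{M}}
\newcommand{\co}{\colon\thinspace}

\begin{document}
\title{High-codimensional knots without Seifert surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\pagestyle{headings}

\begin{abstract}
We show that a smoothly knotted sphere in a sphere need not bound an
oriented submanifold. Our smallest example is a $31$-sphere in the
$47$-sphere, and there are examples in every codimension outside a set of
density zero. They bound neither an oriented submanifold of the ball nor an
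immersed oriented manifold in the sphere. For $(4k-1)$-spheres in the
$(6k-1)$-sphere we determine, away from the prime $2$, exactly which knots
have Seifert surfaces: the Haefliger invariant has to be divisible by a power
of $3$ that is read off from ternary digit sums and is unbounded in $k$.
The argument compares the Smale invariants of knots with the normal
Pontrjagin numbers of closed manifolds.
\end{abstract}
\maketitle

\section{Introduction}\label{sect:introduction}
Every smooth knot of \textit{codimension two} is the boundary of a compact
oriented submanifold, a Seifert surface. Much of knot theory in that
codimension, classical or high-dimensional, starts from this fact (see
\cite{MW}).

Spheres can also be smoothly knotted in \textit{codimensions greater than
two}, as Haefliger discovered \cite{H1,H2}. Levine \cite{L} identified the
obstruction for such a knot to bound a \textit{framed} submanifold, and it is
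often non-zero. Without the framing, the known results have been positive.
Knotted $3$-spheres in $S^6$ have Seifert surfaces \cite{BH,GM}, and so do
knotted $(4k-1)$-spheres in $S^{6k}$, by work of Takase \cite{T1}. In these
cases the isotopy class can be computed from the surface.

Roseman and Takase \cite{RT} used this to prove that a certain spun knot,
built from a family of long knots due to Budney \cite{Bu}, generates the
group of knotted $(4k-1)$-spheres in $S^{6k}$. They suggested that the method
of Seifert surfaces might serve for more general high-codimensional knots.
This raises the question whether such surfaces always exist.

We prove that they do not. The main result is as follows (precise statements
are in \S\ref{sect:main}). A connected sum of $2^a$ copies of the spun knot,
for a suitable $a$, can be isotoped into the equator
$S^{6k-1}\subseteq S^{6k}$. If the ternary digit sum of $2k+1$ is at least
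$5$, the resulting knot has no Seifert surface in $S^{6k-1}$. The first case
is $S^{31}\subseteq S^{47}$. In these dimensions we show that our obstruction
is the only one at odd primes. We also obtain knots without Seifert surfaces
in almost every codimension, even or odd. We know of no earlier example of a
smooth knot without a Seifert surface.

The arithmetic input is a theorem of Stong \cite{St} on the divisibility of
normal Pontrjagin numbers by powers of $3$. Ekholm, Sz\H{u}cs and Terpai
\cite{EST} used it to find $3$-torsion in cobordism groups of fold maps.
Earlier, Rees and Thomas \cite{ReT} used a similar divisibility of Chern
numbers as an obstruction to smoothing singularities. The idea of computing a
Smale invariant from a bounding manifold is taken from Hughes and Melvin
\cite{HM} and from Ekholm and Sz\H{u}cs \cite{ES}. What we add is that the
obstruction is realized by \textit{embedded spheres}, and that its vanishing
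produces \textit{embedded} surfaces.

All manifolds and maps between them are smooth. We write $\pi_i^s$ for the
stable stems, $Q$ for $\Omega^\infty\Sigma^\infty$, and $v_3$ for the
$3$-adic valuation. For a closed oriented $4k$-manifold $M$, the value on
$[M]$ of the $k$-th Pontrjagin class of the stable normal bundle is denoted
by $\bar p_k[M]$.

\section{Preliminaries}
\subsection{Haefliger's knots}
A \textit{knot} is an embedding $K\co S^n\hookrightarrow S^{n+q}$. For
$q\ge3$ the isotopy classes of knots form an abelian group $C_n^q$ under
connected sum \cite{H2}. A \textit{Seifert surface} for $K$ is a compact
oriented submanifold $V^{n+1}\subseteq S^{n+q}$ with boundary $K(S^n)$. We
also use a less demanding notion.

\begin{definition}
A knot $K$ \textit{bounds weakly} if there is a compact oriented manifold $V$
with $\partial V=S^n$ such that $K$ extends either to a neat embedding
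$V\hookrightarrow D^{n+q+1}$ or to an immersion $V\looparrowright S^{n+q}$.
In either case we put $\widehat V:=V\cup D^{n+1}$.
\end{definition}

Haefliger's invariant is an isomorphism $\Omega\co C_{4k-1}^{2k+1}\to\Z$
\cite{H1,H2}. Takase expressed it as follows (\cite[Theorem~2.3]{T1},
\cite[Theorem~5.1]{T2}). We need only the case $e=0$.

\begin{thm}\label{thm:takase}
If $V$ is a Seifert surface for $K\co S^{4k-1}\hookrightarrow S^{6k}$, with
normal Euler class $e$, then
\[
24\,\Omega(K)=\pm\bigl(\bar p_k[\widehat V]+3\,e\smile e\bigr).
\]
\end{thm}

\subsection{The Smale invariant}\label{subsect:smale}
Let $G_q$ be the space of degree one maps $S^{q-1}\to S^{q-1}$, and let
$F_{q-1}\subseteq G_q$ consist of the based maps. Their limits $G$ and $F$
under suspension are homotopy equivalent.

The stable normal bundle of $S^n=\partial D^{n+1}$ extends over the disk.
Hence the normal bundle $\nu$ of a knot $K\in C_n^q$ gives a map of pairs
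$(D^{n+1},S^n)\to(BSO,BSO_q)$. Its class is the \textit{Smale invariant}
\[
\sigma(K)\in\pi_{n+1}(BSO,BSO_q)\cong\pi_n(SO,SO_q).
\]
For $q\ge3$ the exterior $X$ of $K$ is homotopy equivalent to a meridian
sphere $S^{q-1}$. So the inclusion $S(\nu)=\partial X\to X\simeq S^{q-1}$ is
a fibre homotopy trivialization of $\nu$, and defines a class
$\tau(K)\in\pi_n(G_q,SO_q)$. The following is contained in the exact
sequences of \cite[\S4]{H2}; for $\tau$ see also \cite{L}.

\begin{thm}\label{thm:haefliger}
For $q\ge3$, both $\sigma$ and $\tau$ are homomorphisms on $C_n^q$. The image
of $\sigma$ is the kernel of $\pi_n(SO,SO_q)\to\pi_n(G,G_q)$.
\end{thm}

Suppose now that $n=4k-1$ and $q\le2k$. Then $\pi_{4k}(BSO_q)$ and
$\pi_{4k-1}(BSO_q)$ are finite. Consequently evaluation of $p_k$ on
$\pi_{4k}(BSO)$ extends uniquely to a homomorphism
\[
P\co\pi_{4k}(BSO,BSO_q)\to\Q .
\]
We write $P(K):=P(\sigma(K))$. By uniqueness, this number does not change
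when the codimension is raised within the range $q\le2k$.

There is a cohomological description. Let $B\to BSO_q$ be a map from a simply
connected space of finite type such that, for some $m\le k$, the composite to
$BSO$ identifies $H^*(B;\Q)$ with $H^*(BSO;\Q)/(p_m,p_{m+1},\dots)$. An
example is $B=BSO_{2m-1}$. Then $p_k$ has a unique lift
$\tilde p_k\in H^{4k}(BSO,B;\Q)$. Since $\pi_{4k-1}(B)$ is finite, uniqueness
again gives
\begin{equation}\label{eq:P}
P(x)=\langle\tilde p_k,x\rangle\qquad\text{for }x\in\pi_{4k}(BSO,B),
\end{equation}
where on the left $x$ stands for its image in $\pi_{4k}(BSO,BSO_q)$.

\subsection{Stong's theorem}\label{subsect:stong}
Let $\alpha(N)$ be the sum of the ternary digits of $N$, that is, the least
number of powers of $3$ with sum $N$. The function $\alpha$ is subadditive,
and $\alpha(3N)=\alpha(N)$. For $k\ge1$ put
\[
t(k):=\min\{\,t\ge1 ;\ \alpha(2k+t)\le3t\,\}.
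\]
We have $t(k)\le k$ and $t(k+l)\le t(k)+t(l)$. The inequality
$\alpha(2k+t)\le3t$ holds for all $t\ge t(k)$.

\begin{thm}[Stong \cite{St}]\label{thm:stong}
The greatest common divisor of the numbers $\bar p_k[M]$, over all closed
oriented $4k$-manifolds $M$, is $3^{t(k)}$.
\end{thm}

Since everything below rests on this result, we include a short proof.

\begin{proof}
The numbers $\bar p_k$ form the genus whose exponential series is
$f(x)=x+x^3$. Let $g$ be the inverse series, so that $g=x-g^3$. The
associated formal group law is
\[
\Gamma(x,y)=f\bigl(g(x)+g(y)\bigr)=x+y+3g(x)g(y)\bigl(g(x)+g(y)\bigr).
\]
The ring $MU_*$ is generated by the coefficients of its formal group law
\cite{Q}, and $MU_*\to MSO_*$ is onto after inverting $2$ \cite{Notes}. The
generators of dimension $4l$ have as genera the coefficients of $\Gamma$ of
degree $2l+1$. The remaining generators have genus zero.

Let $R_j$ be the group of power series that are sums of terms $3^sh$, where
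$h\in\Z[x,y]$ is homogeneous of some degree $N$ with $\alpha(N+s)\le3s+j$.
Subadditivity gives $R_iR_j\subseteq R_{i+j}$ and $3R_3\subseteq R_1$. The
cube of a single term of $R_1$ lies in $R_1$, since
$\alpha(3N+3s)=\alpha(N+s)$. The cross terms in the cube of a sum lie in
$3R_3$. Thus $R_1$ is closed under cubing, and iterating $g=x-g^3$ shows that
$g\in R_1$. It follows that $\Gamma-x-y\in3R_3$. So the part of $\Gamma$ of
degree $2l+1\ge3$ is a sum of terms $3^{s+1}h$ with
$\alpha(2l+s+1)\le3(s+1)$, and it is therefore divisible by $3^{t(l)}$. As
$t$ is subadditive, $3^{t(k)}$ divides every $\bar p_k[M]$.

For the converse, $\bar p_k[(\CP^2)^k]=(-3)^k$, so the greatest common
divisor is a power of $3$. Write $t=t(k)$. The number $\alpha(2k+t)$ is at
most $3t$ and has the same parity as $3t$, while $2k+t\ge3t$. By repeatedly
splitting a power of $3$ into three equal parts we can write $2k+t$ as a sum
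of exactly $3t$ powers of $3$. Group these into $t$ triples with sums
$2l_i+1$; then $\sum l_i=k$. Now $g\equiv\sum(-1)^ix^{3^i}$ modulo $3$, so
the coefficient of $x^{3^a+3^b}y^{3^c}$ in $\Gamma$ is divisible by $3$ but
not by $9$. The product of the $t$ generators corresponding to our triples
has $v_3(\bar p_k)=t$.
\end{proof}

\subsection{Suspension of odd spheres}
The last ingredient is classical homotopy theory.

\begin{lem}\label{lem:suspension}
Let $m\ge2$, and put $A_i:=\pi_i(QS^{2m-1},S^{2m-1})$. These groups are
finite, and:
\begin{enumerate}
\item $A_{6m-2}$ has no $p$-torsion for $p\ge5$, and $A_{6m-1}$ has no odd
torsion;
\item if $d\ge0$ and $m\ge2d+2$, the $3$-primary part of $A_{6m-2+4d}$ is
killed by $3^{2d+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
The pair is rationally acyclic and of finite type, so the groups are finite.
Localize at an odd prime $p$. By \cite{DL}, in degrees less than $2mp+2m-3$
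the mod $p$ homology of the pair has a basis $\beta Q^j\iota$, $Q^j\iota$
($j\ge m$), where $\beta Q^j\iota$ has degree $2m-2+2j(p-1)$. In particular
the pair is $(2mp-3)$-connected, which settles the case $p\ge5$.

Let $p=3$ and $Z=QS^{2m-1}/S^{2m-1}$. In degrees up to $8m-5$, the reduced
integral homology of $Z$ is $\Z/3$ in the degrees $6m-2+4i$ ($i\ge0$) and
zero otherwise. In the same range $A_i\cong\pi_i^s(Z)$, by the theorems of
Blakers--Massey and Freudenthal. The Atiyah--Hirzebruch spectral sequence for
$\pi_*^s(Z)$ has no non-zero term in total degree $6m-1$. In total degree
$6m-2+4d\le8m-5$ it has at most $2d+1$ non-zero terms, each killed by $3$.
\end{proof}

\section{The main theorem}\label{sect:main}
For a knot $K\co S^{4k-1}\hookrightarrow S^{6k-1}$, let $\Omega(K)$ be the
Haefliger invariant of its composite with the equatorial inclusion
$S^{6k-1}\subseteq S^{6k}$.

\begin{thm}\label{thm:main}
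Let $k\ge3$ and $K\in C_{4k-1}^{2k}$.
\begin{enumerate}
\item If $K$ bounds weakly, in particular if it has a Seifert surface, then
$3^{t(k)-1}$ divides $\Omega(K)$.
\item Conversely, if $3^{t(k)-1}$ divides $\Omega(K)$, then $2^aK$ has a
Seifert surface for some $a\ge0$.
\item There is a knot in $C_{4k-1}^{2k}$ for which $\Omega$ is a power of
$2$.
\end{enumerate}
\end{thm}

The knots with Seifert surfaces form a subgroup, as one sees by taking
boundary connected sums and mirror images. The theorem says that, after
inverting $2$, the quotient of $C_{4k-1}^{2k}$ by this subgroup is cyclic of
order $3^{t(k)-1}$. This order is unbounded in $k$. Since $\alpha(2k+1)$ is
odd, the order exceeds $1$ exactly when $\alpha(2k+1)\ge5$.

\begin{cor}\label{cor:main}
If the ternary digit sum of $2k+1$ is at least $5$, there are infinitely many
isotopy classes of knots $S^{4k-1}\hookrightarrow S^{6k-1}$ without Seifert
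surfaces. The first cases are
\[
S^{31}\hookrightarrow S^{47},\qquad S^{43}\hookrightarrow S^{65},\qquad
S^{47}\hookrightarrow S^{71}.
\]
\end{cor}

Knots of codimension $q\ge3$ are trivial for $n<2q-3$ \cite{H2}, and these
examples have $n=2q-1$. The phenomenon continues above that dimension, and it
occurs in odd codimensions too.

\begin{thm}\label{thm:density}
For each $D\ge1$ there are a constant $N$ and a set $E$ of positive integers,
with $O((\log x)^N)$ members below $x$, having the following property. If
$q\notin E$, then for every $n\equiv3\pmod4$ with
\[
2q-1\le n\le2q+D
\]
there is a knot $S^n\hookrightarrow S^{n+q}$ that does not bound weakly. In
particular, the codimensions in which all knots have Seifert surfaces form a
set of density zero.
\end{thm}

\section{The obstruction and the proof}\label{sect:proof}
We show in \S\ref{subsect:number} that a bounding manifold forces $P(K)$ to
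be divisible by $3^{t(k)}$, and in \S\ref{subsect:realization} that there are
knots for which $P(K)$ is much less divisible. The converse construction
occupies \S\ref{subsect:construction} and \S\ref{subsect:odd}.

\subsection{The Pontrjagin number of a Seifert surface}\label{subsect:number}

\begin{prop}\label{prop:number}
Let $3\le q\le2k$. If $K\in C_{4k-1}^q$ bounds a manifold $V$ weakly, then
$P(K)=\pm\bar p_k[\widehat V]$. Hence $P(K)$ is an integer divisible by
$3^{t(k)}$.
\end{prop}

\begin{proof}
Raising the codimension, we may assume $q=2k$. If $V$ is immersed in the
sphere, push its interior into the ball. In both cases $V$ is then neatly
immersed in $D^{6k}$, with an oriented normal bundle $\nu_V$ of rank $2k$
that extends the normal bundle of $K$.

The Euler class of $\nu_V$ is zero. For a manifold pushed in from the sphere,
this is because $\nu_V$ has a trivial summand. For a manifold embedded in the
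ball, the Euler class is the restriction of a class in $H^{2k}(D^{6k})=0$.

Let $B$ be the homotopy fibre of the Euler class
$e\co BSO_{2k}\to K(\Z,2k)$. Since $p_k=e^2$ in $H^*(BSO_{2k};\Q)$, the space
$B$ satisfies the hypothesis of \eqref{eq:P} with $m=k$. The stable normal
Gauss map $\widehat V\to BSO$ lifts over $V$ to $B$. Restricting to the added
disk gives a class $x\in\pi_{4k}(BSO,B)$, whose image in
$\pi_{4k}(BSO,BSO_{2k})$ is $\pm\sigma(K)$. By excision and \eqref{eq:P},
\[
\bar p_k[\widehat V]=\langle\tilde p_k,[\widehat V,V]\rangle
=\langle\tilde p_k,x\rangle=\pm P(K).
\]
The last assertion follows from Theorem~\ref{thm:stong}.
\end{proof}

\subsection{Knots with small divisibility}\label{subsect:realization}
For $d\ge0$, let $h(d)$ be the $3$-adic valuation of the order of
$\bigoplus_{0<i<4d}\pi_i^s$, and put $c(d):=h(d)+2d+1$. The point is that
$c(d)$ depends on $d$ alone.

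\begin{prop}\label{prop:realization}
Let $m\ge2d+2$ and $k=m+d$. There is a knot $K\in C_{4k-1}^{2m}$ with
$P(K)\ne0$ and $v_3(P(K))\le c(d)$. If $d=0$, it can be chosen with $P(K)$
equal to $2^a$ or $3\cdot2^a$ for some $a\in\Z$.
\end{prop}

\begin{proof}
Let $W=SO/SO_{2m-1}$ be the fibre of $BSO_{2m-1}\to BSO$. With coefficients
in $\Zh$, this map induces on cohomology the quotient of a polynomial ring by
the generators $p_i$, $i\ge m$. Therefore $H^*(W;\Zh)$ is an exterior algebra
on classes $x_i$ of degree $4i-1$ ($i\ge m$), where $x_i$ is the pull-back of
$\tilde p_i$ under $(CW,W)\to(BSO,BSO_{2m-1})$. In particular $W$ is
$(4m-2)$-connected away from $2$, and $x_k$ takes the value $1$ on some class
in $H_{4k-1}(W;\Zh)$. By \eqref{eq:P}, the homomorphism $P$ on
$\pi_{4k-1}(W)$ is evaluation of $\pm x_k$.

Since $4k-1\le2(4m-2)$, the group $\pi_{4k-1}(W)$ is stable away from $2$. In
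the Atiyah--Hirzebruch spectral sequence for $\pi_*^s(W)\otimes\Zh$, the
differentials leaving $H_{4k-1}(W)$ have targets with coefficients $\pi_i^s$,
$0<i<4d$. So the $3$-primary cokernel of the Hurewicz homomorphism is killed
by $3^{h(d)}$. Hence there is
\[
y\in\pi_{4k-1}(W)=\pi_{4k-1}(SO,SO_{2m-1})
\]
with $P(y)\ne0$ and $v_3(P(y))\le h(d)$. If $d=0$, the Hurewicz theorem lets
us take $P(y)$ to be a power of $2$.

Let $b$ be the order of the image of $y$ in
\[
\pi_{4k-1}(F,F_{2m-1})\cong\pi_{6m-2+4d}(QS^{2m-1},S^{2m-1}).
\]
By Lemma~\ref{lem:suspension}, $v_3(b)\le2d+1$, and for $d=0$ the odd part of
$b$ divides $3$. As $F_{2m-1}\subseteq G_{2m}$, the image of $by$ in
$\pi_{4k-1}(SO,SO_{2m})$ becomes zero in $\pi_{4k-1}(G,G_{2m})$. By
Theorem~\ref{thm:haefliger} it is the Smale invariant of a knot $K$, and
$P(K)=bP(y)$.
\end{proof}

\subsection{Constructing a Seifert surface}\label{subsect:construction}
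In this subsection $n\ge2$ and $q\ge3$ are arbitrary, and $r:=q-1$. We write
$T(\xi)$ for the Thom space of a bundle $\xi$, and $MSO(r)$ for the Thom space
of the universal bundle over $BSO_r$.

Since $G_q/F_r\simeq S^r=SO_q/SO_r$, we have
$\pi_n(G_q,SO_q)\cong\pi_n(F_r,SO_r)$. An element of this group is
represented by an oriented $r$-plane bundle $\xi$ over $S^n$ together with a
map $\rho\co T(\xi)\to S^r$ of degree one on the fibres. The complex
$T(\xi)=S^r\cup e^{n+r}$ retracts onto $S^r$ by $\rho$, so it is homotopy
equivalent to $S^r\vee S^{n+r}$. Hence there is a unique
$\lambda\in\pi_{n+r}(T(\xi))$ such that $\rho_*\lambda=0$ and the Hurewicz
image of $\lambda$ is the top class. With $\gamma\co T(\xi)\to MSO(r)$ the
classifying map, put
\[
\theta(\xi,\rho):=\gamma_*\lambda\in\pi_{n+r}(MSO(r)).
\]
This is a homomorphism. Indeed, two pairs define a pair over $S^n\vee S^n$,
with Thom space $S^r\vee S^{n+r}\vee S^{n+r}$. The pinch map sends the class
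$\lambda$ of their sum to $\lambda_1+\lambda_2$, because both classes are
killed by $\rho$ and they have the same Hurewicz image.

For a knot $K$ we put $\theta(K):=\theta(\tau(K))$. Explicitly, the normal
bundle splits as $\nu=\xi\oplus\varepsilon^1$, the boundary
$\partial X=S(\nu)$ of the exterior is the fibrewise one-point
compactification of $\xi$, and $\partial X\to X\simeq S^r$ is homotopic to
the composite of the quotient map $S(\nu)\to T(\xi)$ with $\rho$.

\begin{lem}\label{lem:thom}
If $\theta(K)=0$, then $K$ has a Seifert surface.
\end{lem}

\begin{proof}
Let $\iota\co S^r\to MSO(r)$ be the inclusion of a fibre. The maps $\gamma$
and $\iota\rho$ agree on $S^r$ up to homotopy and both kill $\lambda$, so
they are homotopic. Thus the composite
$\partial X\to T(\xi)\xrightarrow{\gamma}MSO(r)$ is homotopic to the
restriction of $X\simeq S^r\to MSO(r)$, and therefore extends over $X$. Make
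the extension transverse to the zero section, keeping it fixed on
$\partial X$. The inverse image of the zero section is a compact oriented
submanifold of $X$. Its boundary is the zero section of $\xi$ in $S(\nu)$, a
parallel copy of the knot. Adding a radial collar gives a Seifert surface.
\end{proof}

Let $\M$ be the Thom spectrum $\Sigma^{-r}\Sigma^\infty MSO(r)$. Then
$\pi_n(\M)$ is the bordism group of closed $n$-manifolds with a lift of the
stable normal Gauss map to $BSO_r$.

\begin{lem}\label{lem:stable}
The image of $\theta(K)$ in $\pi_n(\M)$ is, up to sign, the class of $S^n$
with the lift given by $\nu=\xi\oplus\varepsilon^1$.
\end{lem}

\begin{proof}
Consider the collapse map
$\kappa\co S^{n+q}\to S^{n+q}/X=T(\nu)=\Sigma T(\xi)$. It has degree $\pm1$
on the top cell. Up to sign, $\Sigma\rho$ is the composite
$T(\nu)\to\Sigma\partial X\to\Sigma X\simeq S^q$. This is the connecting map
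of the cofibration $X\to S^{n+q}\to S^{n+q}/X$, so
$(\Sigma\rho)_*\kappa=0$. These two properties characterize
$\pm\Sigma\lambda$. Hence $\Sigma\theta(K)=\pm(\Sigma\gamma)_*\kappa$, which
is the Pontrjagin--Thom class in question.
\end{proof}

\subsection{The obstruction at odd primes}\label{subsect:odd}
Now let $k\ge3$, $n=4k-1$ and $r=2k-1$, so that $n+r=3r+1$. Away from $2$,
the homology of $\M$ is free and lies in degrees divisible by $4$, and the
map $\M\to MSO$ is $(4k-1)$-connected.

\begin{lem}\label{lem:injective}
The stabilization $\pi_{3r+1}(MSO(r))\to\pi_{4k-1}(\M)$ is injective after
inverting $2$.
\end{lem}

\begin{proof}
Localize at an odd prime and put $Y=MSO(r)$. We use the Goodwillie tower of
the identity functor \cite{Go,J}. It converges on simply connected spaces,
its first stage is $QY$, and its $j$-th layer $D_j(Y)$ is the infinite loop
space of $(\partial_j\wedge Y^{\wedge j})_{h\Sigma_j}$. Here $\partial_j$ is a
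wedge of spheres of dimension $1-j$, and $\partial_2=S^{-1}$ with the trivial
action. The layers with $j\ge4$ are $(4r-4)$-connected, and $4r-4\ge3r+1$
because $r\ge5$. So it suffices to show that $\pi_{3r+1}$ vanishes on
$D_2(Y)$ and $D_3(Y)$.

Since $2$ is invertible, $\pi_{3r+1}D_2(Y)$ is a summand of
\[
\pi^s_{3r+2}(Y\wedge Y)=\pi_{2k+1}(\M\wedge\M)\cong\pi_{2k+1}(MSO\wedge MSO).
\]
This is zero, because the homotopy and the homology of $MSO$ lie in even
degrees and are free.

The map $S^r\to Y$ is $(r+3)$-connected. Hence $D_3(S^r)\to D_3(Y)$ is
$(3r+1)$-connected, and so onto on $\pi_{3r+1}$. As $r$ is odd, $D_2(S^r)$ is
contractible. The tower for $S^r$ then gives
$\pi_{3r+1}D_3(S^r)\cong\pi_{3r+2}(QS^r,S^r)$. Since $3r+2=6k-1$, this group
vanishes by Lemma~\ref{lem:suspension}(1).
\end{proof}

\begin{prop}\label{prop:converse}
Let $k\ge3$ and $K\in C_{4k-1}^{2k}$. Then $P(K)\in\Zh$. If
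$P(K)\in3^{t(k)}\Zh$, then $2^aK$ has a Seifert surface for some $a\ge0$.
\end{prop}

\begin{proof}
Invert $2$ in the exact sequence
\[
MSO_{4k}\longrightarrow\pi_{4k}(MSO,\M)
\overset{\partial}{\longrightarrow}\pi_{4k-1}(\M).
\]
By the Hurewicz and Thom isomorphisms, the middle group is
$H_{4k}(BSO,BSO_r;\Zh)$, which $\tilde p_k$ identifies with $\Zh$. The first
map is then $\bar p_k$, and its image is $3^{t(k)}\Zh$ by
Theorem~\ref{thm:stong}.

The disk $D^{4k}$, with the lift $\xi$ on its boundary, defines an element of
the middle group. By \eqref{eq:P} this element is $\pm P(K)$, which proves
the first claim. By Lemma~\ref{lem:stable}, its boundary is the stabilization
of $\pm\theta(K)$. If $P(K)\in3^{t(k)}\Zh$, the boundary vanishes, and
Lemma~\ref{lem:injective} shows that $\theta(K)$ is killed by a power $2^a$.
Then $\theta(2^aK)=0$, and Lemma~\ref{lem:thom} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}}
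We first check that
\begin{equation}\label{eq:24}
P(K)=\pm24\,\Omega(K)\qquad\text{for all }K\in C_{4k-1}^{2k}.
\end{equation}
By Proposition~\ref{prop:converse}, some non-zero multiple of $K$ has a
Seifert surface $V\subseteq S^{6k-1}$. As a submanifold of $S^{6k}$, it has
normal Euler class zero. Theorem~\ref{thm:takase} and
Proposition~\ref{prop:number} give \eqref{eq:24} for this multiple. Since $P$
and $\Omega$ are homomorphisms to $\Q$, the equation holds for $K$ as well.

Now (1) follows from Proposition~\ref{prop:number}, and (2) from
Proposition~\ref{prop:converse}. For (3), take the knot of
Proposition~\ref{prop:realization} with $d=0$. By \eqref{eq:24}, the odd part
of the integer $24\,\Omega(K)$ divides $3$, so $\Omega(K)$ or $\Omega(-K)$ is
a power of $2$.

If $t(k)\ge2$, the multiples $jK$ of this knot with $3\nmid j$ are pairwise
distinct, and by (1) none of them has a Seifert surface. The smallest odd
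numbers with ternary digit sum at least $5$ are $17$, $23$ and $25$, which
give $k=8$, $11$ and $12$.\qed

\subsection{Proof of Theorem~\ref{thm:density}}
Write $m=\lfloor q/2\rfloor$, $n=4k-1$ and $d=k-m$. The inequalities for $n$
imply $2m\le q\le2k$ and $0\le d\le(D+3)/4$. Let $E$ be the set of those $q$
for which some integer $d$ in this range satisfies
\[
m<2d+2\qquad\text{or}\qquad t(m+d)\le c(d).
\]
The first condition holds for finitely many $q$. The second implies
$\alpha(2m+2d+c(d))\le3c(d)$, and at most $(2+\log_3x)^{3c(d)}$ integers
below $x$ have digit sum at most $3c(d)$. So $E$ has the stated growth.

Let $q\notin E$. Take the knot of Proposition~\ref{prop:realization} and
raise its codimension from $2m$ to $q$. It satisfies
$v_3(P(K))\le c(d)<t(k)$, so by Proposition~\ref{prop:number} it does not
bound weakly. Finally, one of $2q-1$ and $2q+1$ is congruent to $3$ modulo
$4$, so every $q\notin E$ has an example.\qed

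\section{Remarks}\label{sect:remarks}
The arithmetic behind the first example can be checked without formal groups.

\begin{remark}
Wu's formula shows that $3$ divides $\bar p_l[M]$ for every $l>0$. So $9$
divides $\bar p_8$ on products of manifolds of positive dimension. Since $17$
is prime to $3$, the manifold $\CP^{16}$ is a polynomial generator of
$MSO_*\otimes\Z_{(3)}$, and
$\bar p_8[\CP^{16}]=\binom{24}{8}=9\cdot81719$. Thus $9$ divides $\bar p_8$ on
all closed oriented $32$-manifolds. By Theorem~\ref{thm:takase}, a knot
$S^{31}\hookrightarrow S^{47}$ with a Seifert surface therefore has Haefliger
invariant divisible by $3$.
\end{remark}

The homomorphism $\theta$ also explains why the phenomenon is absent in the
most studied case.

\begin{remark}
Since $MSO(2)\simeq\CP^\infty$, Lemma~\ref{lem:thom} shows that every knot of
codimension three and dimension $n\ge2$ has a Seifert surface.
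\end{remark}

Both smoothness and orientability are essential in our examples.

\begin{remark}
By Zeeman's unknotting theorem \cite{Z}, each of our knots bounds a piecewise
linear disk. Moreover, Lemma~\ref{lem:thom} holds with $MO(r)$ in place of
$MSO(r)$ if the surface is allowed to be non-orientable. For odd $r\ge3$, the
homology and hence the homotopy groups of $MO(r)$ are finite $2$-groups. So
if $t(k)\ge2$ and $K$ is as in Theorem~\ref{thm:main}(3), some $2^bK$ bounds
a smooth submanifold of $S^{6k-1}$, and every submanifold that it bounds is
non-orientable.
\end{remark}

Some questions are not settled here.

\begin{remark}
We do not know whether the factor $2^a$ in Theorem~\ref{thm:main}(2) can be
removed. We do not know what happens in the codimensions not covered by
Corollary~\ref{cor:main} or Theorem~\ref{thm:density}, starting with $q=4$.
Nor do we know whether some knot bounds no submanifold at all, orientable or
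not.
\end{remark}

\end{document}
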